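\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{{\bf E}}
\newcommand{\prob}[1]{{\bf P}\!\left[#1\right]}

\title{The growth rate at the Erd\H os--Hajnal transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r_k(s,t;n)$ be the least $N$ such that every $k$-uniform hypergraph on $N$ vertices has $s$ vertices spanning at least $t$ edges or an independent set of size $n$. Erd\H os and Hajnal showed that it is polynomial in $n$ when $t$ is at most a recursively defined number $g_k(s)$. For $k\ge 4$, Mubayi and Razborov proved that it is at least $2^{\Omega(n)}$ when $t=g_k(s)+1$.

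We find the order of the exponent at this transition: $r_k(s,g_k(s)+1;n)=2^{\Theta(n\log n)}$ for all $k\ge 4$ and $s\ge (k-1)^2$. The lower bound holds for all $s>k\ge4$. For large $k$ we raise it to $2^{\Omega(n^{m-1}\log n)}$, where $m$ is an explicit integer close to $k^2/s$, so a quadratic condition on $s$ is necessary. For $k=3$ we obtain the order $2^{\Theta(n\log n)}$ for infinitely many $s$.
\end{abstract}

{\bf MSC classification codes}: 05D10 (primary), 05C35, 05C65, 05D40 (secondary)

\section{Introduction}

A $k$-graph is a $k$-uniform hypergraph. For a $k$-graph $F$, the \emph{Ramsey number} $r(F,n)$ is the least $N$ such that every $k$-graph on $N$ vertices contains a copy of $F$ or an independent set of size $n$. In 1972, Erd\H os and Hajnal~\cite{EH} introduced a version in which only the numbers of vertices and edges of $F$ are prescribed.

\begin{definition}
For $s>k\ge 3$, let $r_k(s,t;n)$ be the least $N$ such that every $k$-graph on $N$ vertices contains $s$ vertices spanning at least $t$ edges, or an independent set of size $n$.
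\end{definition}

We regard $k$ and $s$ as fixed and let $n$ grow. Implied constants may depend on $k$ and $s$ unless we say otherwise, and logarithms are natural. The first change in the behavior of $r_k(s,t;n)$ as $t$ increases is governed by the following function.

\begin{definition}\label{def:g}
A partition $s=s_1+\cdots+s_k$ is \emph{equitable} if its parts differ by at most one. Put $g_k(s)=0$ for $s<k$. For $s\ge k$, take an equitable partition of $s$ and put
$$p(s,k)=\prod_{i=1}^k s_i,\qquad g_k(s)=p(s,k)+\sum_{i=1}^k g_k(s_i).$$
\end{definition}

Thus $g_k(s)$ counts the edges of the balanced iterated blow-up of an edge. The original definition takes a maximum over partitions, and the two agree by \cite[Lemma 4.2]{MR}.

Erd\H os and Hajnal showed that $r_k(s,g_k(s);n)$ is polynomial in $n$, and conjectured that one more edge makes it exponential in a power of $n$. Mubayi and Razborov~\cite{MR} proved this for $s>k\ge 4$, in the form
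\begin{equation}\label{eq:MR}
r_k(s,g_k(s)+1;n)\ge 2^{\Omega(n)}.
\end{equation}
For $k=3$, Conlon, Fox and Sudakov~\cite{CFS} had proved \eqref{eq:MR} for infinitely many $s$. Ascoli, He and Yu~\cite{AHY} then settled the conjecture for all $s$, with the bound $2^{\Omega(n^{2/3})}$.

These results locate the transition but do not say how large the jump is. That was known only for $s=k+1$, where $g_k(s)=2$ and
\begin{equation}\label{eq:k+1}
r_k(k+1,3;n)=2^{\Theta(n^{k-2}\log n)}.
\end{equation}
Here the upper bound is due to Erd\H os and Hajnal for $k=3$ and to Mubayi and Suk~\cite{MS2} in general. The lower bound is due to Fox and He~\cite{FH} for $k=3$. It was recently proved for all $k$ by Bai, Hu, Liu and Wang~\cite{BHLW} and by Mulrenin and Pohoata~\cite{MP}. For $k\ge4$ and $s\ge k+2$, we know of no earlier improvement of \eqref{eq:MR}.

We improve \eqref{eq:MR} for all $s>k\ge 4$, and show that the new bound is sharp for all but finitely many $s$ in each uniformity.

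\begin{theorem}\label{thm:sharp}
If $s>k\ge 4$, then $r_k(s,g_k(s)+1;n)\ge 2^{\Omega(n\log n)}$. If moreover $s\ge (k-1)^2$, then
$$r_k(s,g_k(s)+1;n)=2^{\Theta(n\log n)},$$
and $r_k(s,t;n)=2^{\Theta(n\log n)}$ throughout the range $g_k(s)<t\le g_k(s)+\lceil (s/(2k^2))^k\rceil$.
\end{theorem}

The exponents in \eqref{eq:k+1} and Theorem~\ref{thm:sharp} are far apart. Our second result interpolates between the two lower bounds.

\begin{definition}
For $s>k\ge 3$, let $m(k,s)$ be the least $m\ge 2$ such that the $m$ largest parts of an equitable partition of $s$ into $k$ parts have sum at least $k$.
\end{definition}

For example, $m(k,s)=2k-s$ for $s\le 3k/2$, and $m(k,qk)=\lceil k/q\rceil$ for $2\le q<k$. Also $m(k,s)=2$ for $s\ge(k-1)^2$. In all cases $k/\lceil s/k\rceil\le m(k,s)<k$.

\begin{theorem}\label{thm:small}
There is an absolute constant $k_0$ such that
$$r_k(s,g_k(s)+1;n)\ge 2^{\Omega(n^{m(k,s)-1}\log n)}$$
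for all $s>k\ge k_0$. For $k<s\le 3k/2$, this holds for every $k\ge 4$.
\end{theorem}

The case $s=k+1$ is the lower bound in \eqref{eq:k+1}. For $s=k+2$ the exponent $n$ in \eqref{eq:MR} becomes $n^{k-3}\log n$, and for $s=2k$ and large $k$ it becomes $n^{\lceil k/2\rceil-1}\log n$. Since $m(k,s)\ge 3$ for $s\le k\lfloor (k-1)/2\rfloor$, the threshold $(k-1)^2$ in Theorem~\ref{thm:sharp} cannot be lowered by more than a factor of $2+o(1)$ as $k\to\infty$.

Our method also applies to $3$-graphs. Let $T(s)$ be the largest number of cyclic triangles in a tournament on $s$ vertices. It is known that $0\le T(s)-g_3(s)=O(s\log s)$ as $s\to\infty$~\cite{CFS}. Moreover, $T(s)=g_3(s)$ exactly when $s$ is a power of $3$, or a sum or difference of two powers of $3$~\cite{AHY}.

\begin{theorem}\label{thm:three}
For every $s\ge 4$ we have $r_3(s,T(s)+1;n)\ge 2^{\Omega(n\log n)}$ and $r_3(s,g_3(s)+1;n)\le 2^{O(n\log n)}$. In particular, $r_3(s,g_3(s)+1;n)=2^{\Theta(n\log n)}$ if $s$ is a power of $3$, or a sum or difference of two powers of $3$.
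\end{theorem}

Two gaps remain. We have no matching upper bound for $k+2\le s<(k-1)^2$. For $k=3$ and the other values of $s$, we do not improve the lower bound of \cite{AHY} at $t=g_3(s)+1$.

\section{Reduction to coherence}

The proof of \eqref{eq:MR} colors and orients the pairs of vertices at random, and takes as edges the copies of one fixed pattern. This uses a bounded number of labels and gives only an exponent linear in $n$. A way to gain a logarithm is to use polynomially many labels and a sparse family of patterns, called a palette. This was done for $3$-graphs by Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{CFG}, and in higher uniformity in \cite{BHLW,MP}. In those papers the palette is used to exclude particular configurations, whereas we must exclude every $k$-graph with $s$ vertices and $g_k(s)+1$ edges.

Our observation is that a palette of large girth can be folded locally onto a single pattern. On any $s$ vertices, the construction with many labels therefore obeys all the restrictions of the construction with one pattern. We express these restrictions as follows.

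\begin{definition}
A $k$-graph $F$ is \emph{$m$-coherent} if there are bijections $\rho_e:e\to[k]$, one for each edge $e$, such that $\rho_e$ and $\rho_f$ agree on $e\cap f$ whenever $|e\cap f|\ge m$. We call $\rho_e(v)$ the \emph{role} of $v$ in $e$.
\end{definition}

The $1$-coherent $k$-graphs are the $k$-partite ones, and the condition weakens as $m$ grows.

\begin{theorem}{\bf (Main Result)}\label{thm:main}
Let $2\le m<k<s$. There is $c>0$ such that, for all large $n$, some $k$-graph on at least $2^{cn^{m-1}\log n}$ vertices has no independent set of size $n$, while every $s$ of its vertices induce an $m$-coherent $k$-graph.
\end{theorem}

To apply this we must bound the number of edges of an $m$-coherent $k$-graph. For $m=2$ we use the inducibility theorem of Mubayi and Razborov.

\begin{theorem}[{\cite[Theorem 2.1]{MR}}]\label{thm:ind}
Let $s\ge k\ge 4$, and let $R$ be a tournament on $k$ vertices whose arcs have distinct colors from $\binom{[k]}2$. A tournament on $s$ vertices with arcs colored from $\binom{[k]}{2}$ contains at most $g_k(s)$ copies of $R$.
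\end{theorem}

For larger $m$ we need a new extremal result, which is proved in Section~\ref{sec:ext}.

\begin{theorem}\label{thm:ext}
There is $k_0$ such that if $s>k\ge k_0$ and $m=m(k,s)\ge 3$, then every $m$-coherent $k$-graph on $s$ vertices has at most $p(s,k)$ edges.
\end{theorem}

The upper bounds all come from the next statement, proved in Section~\ref{sec:upper}.

\begin{proposition}\label{prop:upper}
If $k\ge 3$ and $s\ge (k-1)^2$, then some $k$-graph $F$ with $s$ vertices and at least $g_k(s)+\lceil (s/(2k^2))^k\rceil$ edges satisfies $r(F,n)\le 2^{O(n\log n)}$.
\end{proposition}

The results of the introduction now follow quickly.

\medskip

{\bf Proof of Theorem~\ref{thm:sharp}.} Let $F$ be a $2$-coherent $k$-graph on $s$ vertices. If $u,v$ lie in an edge $e$ with $\rho_e(u)=i<j=\rho_e(v)$, orient $u\to v$ and give this arc the color $\{i,j\}$. By coherence this does not depend on $e$. Orient and color the remaining pairs arbitrarily.

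Every edge of $F$ now spans a copy of the tournament on $[k]$ with an arc $i\to j$ of color $\{i,j\}$ for all $i<j$. By Theorem~\ref{thm:ind}, $F$ has at most $g_k(s)$ edges. Theorem~\ref{thm:main} with $m=2$ therefore gives the lower bound for every $t>g_k(s)$. Proposition~\ref{prop:upper} gives the upper bound. \qed

\medskip

{\bf Proof of Theorem~\ref{thm:small}.} Put $m=m(k,s)$. The case $m=2$ is contained in Theorem~\ref{thm:sharp}. If $m\ge 3$ and $k\ge k_0$, combine Theorems~\ref{thm:main} and~\ref{thm:ext} with $p(s,k)\le g_k(s)$.

If $s\le 3k/2$, then any two $k$-subsets of an $s$-set share at least $2k-s=m$ elements. An $m$-coherent $k$-graph on $s$ vertices is then $k$-partite and has at most $p(s,k)$ edges, so Theorem~\ref{thm:main} again applies. \qed

\medskip

{\bf Proof of Theorem~\ref{thm:three}.} In a $2$-coherent $3$-graph, orient $u\to v$ when $\rho_e(v)\equiv\rho_e(u)+1\pmod 3$ for an edge $e$ containing both vertices. This is well defined and makes every edge a cyclic triangle. Hence $s$ vertices span at most $T(s)$ edges. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}. \qed

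\begin{remark}
Theorem~\ref{thm:main} gives $r(F,n)\ge 2^{\Omega(n^{m-1}\log n)}$ for every $k$-graph $F$ that is not $m$-coherent, where $2\le m<k$. The constant depends on the number of vertices of $F$. Accordingly our constants depend on $s$, whereas the constant in \eqref{eq:MR} depends only on $k$.
\end{remark}

\begin{remark}
The value $m(k,s)$ in Theorem~\ref{thm:ext} is best possible. Take the balanced complete $k$-partite $k$-graph on $s$ vertices, and add one edge inside the union of the $m=m(k,s)$ largest parts. The new edge meets every other edge in at most $m$ vertices, so the result is $(m+1)$-coherent and has $p(s,k)+1$ edges. It would be interesting to know whether the exponent in Theorem~\ref{thm:small} is always the true one. The first open case is $r_4(6,5;n)$.
\end{remark}

\section{Proof of the upper bound}\label{sec:upper}

We combine two known arguments, and include their short proofs. To \emph{substitute} a $k$-graph $F_2$ for a vertex $v$ of a $k$-graph $F_1$, replace $v$ by a copy of $F_2$, and replace each edge $e\ni v$ by the edges $(e\setminus\{v\})\cup\{w\}$ with $w\in V(F_2)$. The first lemma uses the counting argument of Alon, Pach and Solymosi~\cite{APS}; see also~\cite{FH}.

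\begin{lemma}\label{lem:sub}
Let $F$ be obtained by substituting $F_2$ for a vertex $v$ of $F_1$, and let $a=|V(F_1)|$. Then $r(F,n)\le r(F_1,n)^a\,r(F_2,n)$ for $n\ge a$.
\end{lemma}

\proof Put $M_i=r(F_i,n)$, and let $H$ have $N=M_1^aM_2$ vertices and no independent $n$-set. Every $M_1$ vertices contain a copy of $F_1$, so there are at least $\binom Na/\binom{M_1}a\ge (N/M_1)^a$ embeddings of $F_1$ in $H$. Some embedding of $F_1-v$ therefore has at least $N/M_1^a=M_2$ extensions. The images of $v$ in these extensions contain a copy of $F_2$, which completes a copy of $F$. \qed

\medskip

The \emph{half-graph} $B$ has vertices $x_1,\ldots,x_{k-1},y_1,\ldots,y_{k-1}$. Its edges are $\{x_1,\ldots,x_{k-1},y_j\}$ for $1\le j\le k-1$, together with $\{x_1,y_1,\ldots,y_{k-1}\}$. The second lemma is a weak form of a bound of Mubayi and Suk~\cite{MS1}.

\begin{lemma}\label{lem:half}
For $n\ge k$ we have $r(B,n)\le n^{kn}$.
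\end{lemma}

\proof Since $r(B,k-1)=k-1$, it suffices to prove $r(B,n)\le n^k\,r(B,n-1)$. Suppose that $H$ has $N=n^k\,r(B,n-1)$ vertices, no copy of $B$ and no independent $n$-set. Then $H$ has at least $\binom Nk/\binom nk\ge(N/n)^k$ edges, so some $(k-1)$-set $S$ lies in at least $N/n^k$ edges. The vertices that complete $S$ to an edge contain an independent set $I$ of size $n-1$. For $x\in S$, an edge inside $I\cup\{x\}$ would give a copy of $B$. Thus $I\cup\{x\}$ is independent, a contradiction. \qed

\medskip

{\bf Proof of Proposition~\ref{prop:upper}.} Let $\cS$ be the class of $k$-graphs $F$ with $r(F,n)\le 2^{O(n\log n)}$. It contains $B$, the single edge and all edgeless $k$-graphs, and it is closed under substitution. Hence it is closed under disjoint unions. It also contains, for each $j\ge1$, the balanced iterated blow-up $G_j$ with $j$ vertices and $g_k(j)$ edges.

Let $s_1\le\cdots\le s_k$ be an equitable partition of $s$, and put $u=s_k$. As $s\ge k(k-2)+1$, we have $u\ge k-1$ and $s_1\ge u-1\ge 1$. In $B$, substitute $G_{s_i}$ for $x_i$ for each $i\le k-1$.

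If $u=k-1$, the result lies in $\cS$ and has $s$ vertices and $g_k(s)+s_1$ edges. This is enough, because $s<2k^2$ in this case.

If $u\ge k$, let $w_1,\ldots,w_k$ be an equitable partition of $u$. Substitute in addition $G_{w_j}$ for $y_j$ when $j\le k-2$, and the disjoint union of $G_{w_{k-1}}$ and $G_{w_k}$ for $y_{k-1}$. The result lies in $\cS$ and has $s$ vertices. Its number of edges is
$$g_k(s)-\prod_{j=1}^k w_j+s_1(w_{k-1}+w_k)\prod_{j=1}^{k-2}w_j\ \ge\ g_k(s)+\prod_{j=1}^k w_j,$$
since $s_1\ge u-1\ge w_j$ for all $j$. Finally, $\prod_j w_j\ge (u/(2k))^k\ge (s/(2k^2))^k$. \qed

\begin{remark}
For $k<s<(k-1)^2$ we have $g_k(s)=p(s,k)$. Split a largest part of the balanced complete $k$-partite $k$-graph into two nonempty classes, and add all edges meeting both classes and $k-2$ prescribed other parts. This is a blow-up of the $k$-graph with three edges on $k+1$ vertices. So \eqref{eq:k+1} and Lemma~\ref{lem:sub} give $r_k(s,g_k(s)+1;n)\le 2^{O(n^{k-2}\log n)}$ in this range.
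\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Fix $2\le m<k<s$, and put $\cI=\binom{[k]}m$, $b=|\cI|$ and $\ell=\binom sk$. For a set of integers $e=\{x_1<\cdots<x_k\}$ and $I\in\cI$, write $e_I=\{x_i:i\in I\}$.

\begin{definition}
A \emph{palette} with $Q$ labels is a set $P\subseteq[Q]^{\cI}$. Its \emph{incidence graph} $\Gamma(P)$ is the bipartite multigraph with parts $P$ and $[Q]$ that has an edge between $a$ and $a_I$ for every $a\in P$ and $I\in\cI$. Two parallel edges count as a cycle of length two.

Given $\phi:\binom{[N]}m\to[Q]$ and a $k$-set $e\subseteq[N]$, let $a(e)=(\phi(e_I))_{I\in\cI}$. The $k$-graph $H(\phi,P)$ on $[N]$ consists of those $e$ with $a(e)\in P$.
\end{definition}

We need a palette that is locally a forest and yet meets every large box. The next lemma is the deletion argument of \cite{CFG,BHLW}, run for an arbitrary girth.

\begin{lemma}\label{lem:palette}
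Let $\eta=1/(2\ell b)$. For every large $Q$ there is a palette $P\subseteq[Q]^\cI$ such that
\begin{enumerate}
\item[a)] $\Gamma(P)$ has no cycle of length at most $2\ell$;
\item[b)] $P$ meets $\prod_{I\in\cI}A_I$ whenever the sets $A_I\subseteq[Q]$ all have size at least $Q^{1-\eta}$.
\end{enumerate}
\end{lemma}

Property b) makes independent sets unlikely. The following estimate is essentially the counting lemma of \cite{BHLW} and \cite{MP}. Both lemmas are proved in the Appendix.

\begin{lemma}\label{lem:count}
Let $n$ be large, $\nu=\lfloor n/k\rfloor$ and $Q=\lfloor \nu^{1/(3b)}\rfloor$, and let $P$ satisfy b). If $\phi$ is uniformly random, then each fixed set of $n$ vertices is independent in $H(\phi,P)$ with probability at most $Q^{-\eta\nu^m/3}$.
\end{lemma}

Property a) allows us to fold the palette.

\begin{lemma}\label{lem:fold}
Let $P$ satisfy a). For every $\phi$, every subgraph $F$ of $H(\phi,P)$ with at most $\ell$ edges is $m$-coherent.
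\end{lemma}

\proof Let $P'=\{a(e):e\in E(F)\}$. Since $|P'|\le\ell$, the graph $\Gamma(P')$ is a forest. In particular, each $a\in P'$ has distinct coordinates. Root each component meeting $P'$ at an element of $P'$, and list $P'$ by nondecreasing distance from the roots. Then at most one coordinate of each $a$ is a label used by an earlier vector, namely the parent of $a$.

For a permutation $\sigma$ of $[k]$ and $I=\{i_1<\cdots<i_m\}$, write $\sigma[I]=(\sigma(i_1),\ldots,\sigma(i_m))$. We choose a permutation $\sigma_a$ for each $a\in P'$, and an $m$-tuple $\tau(z)$ of distinct elements of $[k]$ for each label $z$ used by $P'$, so that
\begin{equation}\label{eq:fold}
\sigma_a[I]=\tau(a_I)\qquad\hbox{for all $a\in P'$ and $I\in\cI$.}
\end{equation}
Go through the list in order. On reaching $a$, the tuple $\tau(a_I)$ has been defined for at most one $I$. Choose $\sigma_a$ to satisfy \eqref{eq:fold} for that $I$, or arbitrarily if there is none. The other coordinates of $a$ are distinct new labels, and we use \eqref{eq:fold} to define $\tau$ on them.

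For an edge $e=\{x_1<\cdots<x_k\}$ of $F$, put $\rho_e(x_i)=\sigma_{a(e)}(i)$. If $A=\{y_1<\cdots<y_m\}$ is a subset of $e$, then $A=e_I$ for some $I$, and \eqref{eq:fold} gives
$$(\rho_e(y_1),\ldots,\rho_e(y_m))=\tau(\phi(A)).$$
The right side does not depend on $e$. Hence $\rho_e$ and $\rho_f$ agree on every $m$-subset of $e\cap f$, and so on all of $e\cap f$ when $|e\cap f|\ge m$. \qed

\medskip

{\bf Proof of Theorem~\ref{thm:main}.} Take $\nu$ and $Q$ as in Lemma~\ref{lem:count}, take $P$ from Lemma~\ref{lem:palette}, and put
$$N=\lfloor Q^{\eta\nu^m/(4n)}\rfloor=2^{\Omega(n^{m-1}\log n)}.$$
For random $\phi$, the expected number of independent $n$-sets in $H(\phi,P)$ is at most $N^nQ^{-\eta\nu^m/3}<1$. Fix $\phi$ for which there is none. Any $s$ vertices span at most $\ell$ edges, so they induce an $m$-coherent $k$-graph by Lemma~\ref{lem:fold}. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

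In this section $k$ is large and all implied constants are absolute. Let $F$ be an $m$-coherent $k$-graph on a set $V$ of $s$ vertices, where $m=m(k,s)\ge 3$. Put
$$p=p(s,k),\qquad x=s/k,\qquad \epsilon=10^{-4}.$$
The case $s\le 3k/2$ was handled in the proof of Theorem~\ref{thm:small}, so assume that $x\ge 3/2$. By the minimality of $m$,
\begin{equation}\label{eq:largest}
\hbox{the $m-1$ largest parts of an equitable partition of $s$ have sum at most $k-1$.}
\end{equation}
These parts have average size at least $x$, so
\begin{equation}\label{eq:ms}
m-1\le k^2/s\qquad\hbox{and}\qquad s\le k^2.
\end{equation}

As in \cite{MR}, we will partition the vertices by their most frequent role. The argument there uses the fact that different roles of a vertex lead to disjoint neighborhoods, and this fails for $m\ge 3$. We replace it by two lemmas, which together show that any two large sets of edges of $F$ contain a pair meeting in at least $m$ vertices. The first uses an energy increment argument.

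\begin{lemma}\label{lem:extract}
Every nonempty $\cA\subseteq E(F)$ has a $k$-partite subfamily of size at least $e^{-O(k^{0.9}\log k)}|\cA|$.
\end{lemma}

\proof Let $j=\lceil k^{0.9}\rceil$. Some $j$-set $J$ lies in at least $s^{-j}|\cA|$ members of $\cA$; call this subfamily $\cA_0$. For a nonempty family $\cD$, let $\mu(\cD)\in[0,1]^V$ be the average of the indicator vectors of its members. Its Euclidean norm satisfies $\|\mu(\cD)\|^2\le k$.

Choose a nonempty $\cD\subseteq\cA_0$ maximizing
$$\log|\cD|+k^{-1/2}\|\mu(\cD)\|^2,$$
and write $\mu=\mu(\cD)$. Comparison with $\cA_0$ gives $|\cD|\ge e^{-\sqrt k}|\cA_0|$. The vector $\mu$ equals $1$ on $J$, and its other coordinates sum to $k-j$. By Cauchy--Schwarz, \eqref{eq:ms} and $s\ge 3k/2$,
\begin{equation}\label{eq:norm}
\|\mu\|^2\ge j+\frac{(k-j)^2}{s-j}=\frac{k^2}s+\frac{j(s-k)^2}{s(s-j)}\ge m-1+\frac j9.
\end{equation}

Next we show that large subfamilies of $\cD$ have nearly the same average. Let $\cD'\subset\cD$ have size $\theta|\cD|$ with $0<\theta<1$, and put $\mu'=\mu(\cD')$ and $\mu''=\mu(\cD\setminus\cD')$. Since $\mu=\theta\mu'+(1-\theta)\mu''$, the choice of $\cD$ gives
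\begin{align*}
\theta\|\mu'-\mu\|^2&\le\theta\big(\|\mu'\|^2-\|\mu\|^2\big)+(1-\theta)\big(\|\mu''\|^2-\|\mu\|^2\big)\\
&\le\sqrt k\left(\theta\log\frac1\theta+(1-\theta)\log\frac1{1-\theta}\right)\le\sqrt k\,\theta\log\frac e\theta.
\end{align*}
Call a subfamily of $\cD$ \emph{heavy} if it has at least $|\cD|/(2k^3)$ members. The average of a heavy subfamily is thus within distance $O(k^{1/4}\sqrt{\log k})$ of $\mu$. If $\cD_1,\cD_2$ are heavy, then by \eqref{eq:norm},
$$\langle\mu(\cD_1),\mu(\cD_2)\rangle\ge\|\mu\|^2-O(k^{3/4}\sqrt{\log k})>m-1.$$
The left side is the average of $|e\cap f|$ over $e\in\cD_1$ and $f\in\cD_2$, so some such pair has $|e\cap f|\ge m$.

For $v\in V$ and $i\in[k]$, let $\cD_{v,i}$ consist of the members of $\cD$ in which $v$ has role $i$. By coherence and the last paragraph, each $v$ has at most one heavy class $\cD_{v,i}$. Delete the members of all classes that are not heavy. At most $sk|\cD|/(2k^3)\le|\cD|/2$ members are lost. Each vertex has at most one role in what remains, so this subfamily is $k$-partite. Its size is at least $\frac12e^{-\sqrt k}s^{-j}|\cA|$. \qed

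\medskip

For the second lemma we need an elementary estimate, proved in the Appendix.

\begin{lemma}\label{lem:sizes}
If positive integers $u_1,\ldots,u_k$ have sum $s$ and product at least $e^{-\epsilon k}p$, then
$$\sum_{i=1}^k u_i\min(u_i,5x)\le k\left(x^2+\frac14+105\,\epsilon x^2\right).$$
\end{lemma}

\begin{lemma}\label{lem:cross}
Let $\cA$ and $\cB$ be $k$-partite families of $k$-subsets of $V$, each of size at least $e^{-\epsilon k}p$. Then $|e\cap f|\ge m$ for some $e\in\cA$ and $f\in\cB$.
\end{lemma}

\proof Take partitions $U_1,\ldots,U_k$ and $W_1,\ldots,W_k$ of $V$ whose transversals include $\cA$ and $\cB$, respectively. Lemma~\ref{lem:sizes} applies to the part sizes of both.

We couple two random transversals in the standard way, through a common random order. Order $V$ uniformly at random. Let $X$ consist of the first vertex of each $U_i$, and $Y$ of the first vertex of each $W_i$. Each of $X$ and $Y$ is a uniformly random transversal of its partition. If the two parts containing $v$ have sizes $a_v$ and $b_v$, then $v$ is first in their union with probability at least $1/(a_v+b_v-1)$. In that event $v\in X\cap Y$.

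Put $y=2x-1+1/(2x)$, so that $x\le y\le 2x$. We claim that
$$\frac1{a_v+b_v-1}\ge\frac2y-\frac{\min(a_v,5x)+\min(b_v,5x)-1}{y^2}.$$
For $a_v,b_v\le 5x$ this is the tangent line inequality for $1/z$ at $z=y$. Otherwise the right side is negative. Summing over $v$ and using Lemma~\ref{lem:sizes}, we obtain
$$\E|X\cap Y|\ge\frac{2s}y-\frac{sy+210\,\epsilon kx^2}{y^2}\ge\frac sy-210\,\epsilon k.$$

Now $s/y=k/(2-x^{-1}+x^{-2}/2)$. If $3/2\le x\le 3$, this is at least $18k/31$. In that case at least $\lceil k/2\rceil$ parts of an equitable partition have size two or more, so $m-1\le k/2$. If $x\ge 3$, then $s/y\ge k/2$ and $m-1\le k/3$. In both cases $s/y\ge m-1+0.08k$, and hence
\begin{equation}\label{eq:XY}
\E|X\cap Y|\ge m-1+0.05k.
\end{equation}

Let $d_\cA=\min_{e\in\cA}|X\setminus e|$. This is a function of $k$ independent choices, and changing one choice changes it by at most one. As $\prod_i|U_i|\le p$, the bounded differences inequality~\cite{McD} gives
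$$e^{-\epsilon k}\le\prob{d_\cA=0}\le\exp\big(-2(\E d_\cA)^2/k\big).$$
Thus $\E d_\cA\le k\sqrt{\epsilon/2}<0.01k$. The same holds for $d_\cB=\min_{f\in\cB}|Y\setminus f|$. By \eqref{eq:XY}, some outcome has $|X\cap Y|-d_\cA-d_\cB>m-1$. The sets $e$ and $f$ attaining the two minima in this outcome satisfy $|e\cap f|\ge m$. \qed

\medskip

{\bf Proof of Theorem~\ref{thm:ext}.} Suppose that $F$ has more than $p$ edges. Let $F_{v,i}$ be the set of edges in which $v$ has role $i$. Partition $V$ into $V_1,\ldots,V_k$ by placing each $v$ in a part $V_i$ for which $|F_{v,i}|$ is largest. Call an edge \emph{good} if each of its vertices has the role given by its part, and \emph{bad} otherwise. Good edges are transversals of the partition.

If $i\ne j$, then by coherence no edge of $F_{v,i}$ meets an edge of $F_{v,j}$ in $m$ or more vertices. By Lemmas~\ref{lem:extract} and~\ref{lem:cross}, one of these two families has fewer than $e^{-\epsilon k/2}p$ members. So the number of bad edges is at most $\beta p$, where
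$$\beta=sk\,e^{-\epsilon k/2}<\frac1{s^2k}.$$
The last inequality holds for large $k$ because $s\le k^2$.

It follows that $\prod_i|V_i|>(1-\beta)p$, and this forces the partition to be equitable. Indeed, if two parts differed in size by two or more, moving a vertex between them would multiply the product by at least $1+s^{-2}$. We would then have $\prod_i|V_i|\le p/(1+s^{-2})\le(1-\beta)p$.

There are exactly $p$ transversals, so $F$ has a bad edge $f$. Let $w\in f$ be a vertex whose role in $f$ is not the one given by its part. By coherence, no transversal $X$ with $w\in X$ and $|X\cap f|\ge m$ is a good edge. We count these transversals.

Give each vertex of $V_i$ the weight $1/|V_i|$. If $X$ is a uniformly random transversal containing $w$, then $\E|X\cap f|$ is at least the total weight of $f$. By \eqref{eq:largest}, the $k$ lightest vertices can be taken to be all the vertices of the $m-1$ largest parts and at least one more. Hence
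$$\E|X\cap f|\ge m-1+\frac1s.$$
Since $|X\cap f|$ is an integer that is at most $k$, it is at least $m$ with probability at least $1/(sk)$. At least $p/s$ transversals contain $w$, so at least $p/(s^2k)$ transversals are not good edges. The number of edges of $F$ is therefore at most
$$p-\frac p{s^2k}+\beta p<p,$$
a contradiction. \qed

\section{Appendix}

It remains to prove Lemmas~\ref{lem:palette}, \ref{lem:count} and~\ref{lem:sizes}.

\subsection{Proof of Lemma~\ref{lem:palette}}

Form $P_0\subseteq[2Q]^\cI$ by including each vector independently with probability $\pi=Q^{1-b+1/(2\ell)}$. A cycle of length $2j$ in $\Gamma(P_0)$ consists of $j$ labels and $j$ distinct vectors, each of which has labels of the cycle in two different coordinates. For $1\le j\le\ell$, the expected number of such cycles is at most
$$(2Q)^j\big(b^2(2Q)^{b-2}\big)^j\pi^j=O(Q^{j/(2\ell)})=O(\sqrt Q).$$
So with probability $1-o(1)$ there are fewer than $Q$ cycles of length at most $2\ell$.

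Let $L=\lceil Q^{1-\eta}\rceil$. A box with all sides of size $L$ misses $P_0$ with probability at most $\exp(-\pi L^b)\le e^{-Q}$. There are at most $(2Q)^{bL}=e^{o(Q)}$ such boxes, so with probability $1-o(1)$ all of them meet $P_0$.

Fix $P_0$ with both properties, and discard one label from each cycle of length at most $2\ell$. Choose $Q$ of the remaining labels, identify them with $[Q]$, and let $P$ consist of the vectors of $P_0$ using only these labels. Then a) and b) hold. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

We follow \cite{BHLW,MP} in using hypergraph containers~\cite{BMS,ST}. For a $b$-graph $\cH$, let $\Delta_j(\cH)$ be the largest number of edges containing a given set of $j$ vertices. We need the following consequence of \cite[Corollary 3.6]{ST}.

\begin{theorem}[Saxton--Thomason]\label{thm:ST}
For each $b\ge 2$ there is $K$ with the following property. Let $\cH$ be a $b$-graph with average degree $d>0$, and let $0<\delta,\tau<1/K$. Suppose that $\Delta_j(\cH)\le\delta\tau^{j-1}d/K$ for $2\le j\le b$. Then there is a family $\cC$ of vertex sets such that every independent set lies in a member of $\cC$, each member spans at most $\delta|E(\cH)|$ edges, and
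$$\log|\cC|\le K|V(\cH)|\,\tau\log(1/\tau)\log(1/\delta).$$
\end{theorem}

{\bf Proof of Lemma~\ref{lem:count}.} Inside the given $n$-set choose sets $V_1<\cdots<V_k$ of size $\nu$. A \emph{face} is a set $e_I$, where $e$ is a transversal of these sets and $I\in\cI$. There are $b\nu^m$ faces, and each lies in $\nu^{k-m}$ transversals.

Let $\cH$ be the $b$-graph whose vertices are the pairs $(A,z)$ with $A$ a face and $z\in[Q]$. It has an edge $\{(e_I,a_I):I\in\cI\}$ for each transversal $e$ and each $a\in P$. If our $n$-set is independent in $H(\phi,P)$, then the set $Z_\phi$ of all pairs $(A,\phi(A))$ is independent in $\cH$.

The $b$-graph $\cH$ has $b\nu^mQ$ vertices, $\nu^k|P|$ edges and average degree $d=\nu^{k-m}|P|/Q$. Two distinct faces of a transversal cover at least $m+1$ of its vertices. So for $j\ge 2$,
$$\Delta_j(\cH)\le\nu^{k-m-1}|P|=\frac{Qd}\nu\le Q^{1-3b}d.$$
Take $\delta=Q^{-b}/2$ and $\tau=Q^{-2}$. Then $\delta\tau^{j-1}\ge Q^{2-3b}/2$ for $j\le b$, so Theorem~\ref{thm:ST} applies when $n$ is large. We obtain a family $\cC$ with $\log|\cC|=O(\nu^m(\log Q)^2/Q)=o(\nu^m)$, each member of which spans at most $\nu^k/2$ edges.

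Fix $C\in\cC$, and call a face $A$ \emph{small} if $(A,z)\in C$ for fewer than $Q^{1-\eta}$ labels $z$. By b), each transversal with no small face contributes an edge inside $C$. Hence at least $\nu^k/2$ transversals have a small face, and there are at least $\nu^m/2$ small faces. The labels of different faces are independent, so $\prob{Z_\phi\subseteq C}\le Q^{-\eta\nu^m/2}$. Summing over $C\in\cC$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:sizes}}

Let $q=\lfloor x\rfloor$, so that $1\le q\le x$ and $q+1\le 2x$. Let $\lambda(u)$ and $L(u)$ be the affine functions that agree at $q$ and $q+1$ with $\log u$ and $u^2$, respectively. Thus
$$L(u)=u^2-(u-q)(u-q-1),\qquad L(x)\le x^2+\tfrac14.$$
Put $D(u)=\lambda(u)-\log u$. This function is convex, and the error formula for linear interpolation gives
\begin{equation}\label{eq:D}
D(u)\ge\frac{(u-q)(u-q-1)}{2\max(u,q+1)^2}\ge0\qquad\hbox{for positive $u\notin(q,q+1)$.}
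\end{equation}
The parts of an equitable partition of $s$ equal $q$ or $q+1$, so $\log p=k\lambda(x)=\sum_i\lambda(u_i)$. Therefore
$$\sum_iD(u_i)=\log p-\sum_i\log u_i\le\epsilon k.$$
Since $\sum_iL(u_i)=kL(x)$, it suffices to show that every positive integer $u$ satisfies
$$u\min(u,5x)\le L(u)+105x^2D(u).$$
For $u\le 5x$ this follows from \eqref{eq:D}, even with $50$ in place of $105$. For $u>5x$ we have $L(u)\ge 0$. Convexity, $D(q)=0$ and \eqref{eq:D} then give
$$D(u)\ge\frac{u-q}{5x-q}\,D(5x)\ge\frac{(u-q)(5x-q-1)}{50x^2}\ge\frac{(4u/5)(3x)}{50x^2}\ge\frac{5xu}{105x^2},$$
as required. \qed

\end{document}
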